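\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof for the fractional micropolar equations]
{A short proof of global regularity for the three-dimensional fractional micropolar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wu and Ye proved that the three-dimensional micropolar equations with dissipations $(-\Delta)^\alpha u$ and $(-\Delta)^\beta w$ have a unique global solution for all data in $H^s$, $s>\frac52$, provided that $\alpha\ge\frac54$, $\beta\ge0$ and $\alpha+\beta\ge\frac74$. We give a short, self-contained proof that treats all these exponents, including $\beta=0$, at once. We estimate $u$ in $H^s$ together with $w$ in $H^{s-3/4}$. With this gap between the two orders, the top-order estimate closes with no information on $w$ beyond the basic energy bound. Neither Littlewood--Paley theory nor $L^p$ commutator estimates are used.
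\end{abstract}
\maketitle

\section{Introduction}

In Eringen's theory of micropolar fluids \cite{Eringen}, each fluid particle carries a spin of its own. The flow is then described by a velocity $u$, a pressure $p$ and a microrotation $w$; see \cite{Luk} for the physical background and the classical theory. In three dimensions the energy of this model is supercritical, and one may ask which powers of the Laplacian are strong enough to keep every solution regular. The system in question, posed for $x\in\R^3$ and $t>0$, is
\begin{equation}\label{MP}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+(\nu+\kappa)(-\Delta)^\alpha u+\nabla p=2\kappa\nabla\times w,\\
&\partial_tw+u\cdot\nabla w+4\kappa w+\gamma(-\Delta)^\beta w=2\kappa\nabla\times u+\mu\nabla\nabla\cdot w,\\
&\nabla\cdot u=0,\qquad (u,w)|_{t=0}=(u_0,w_0).
\end{aligned}\right.
\end{equation}
Here $(-\Delta)^\rho$ is the Fourier multiplier with symbol $|\xi|^{2\rho}$. The viscosities $\nu,\kappa,\gamma,\mu$ are nonnegative, with $\nu+\kappa>0$, and with $\gamma>0$ if $\beta>0$. For $\beta=0$ we allow $\gamma=0$. As usual, the pressure is eliminated by the Leray projection $\PP$.

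When $\kappa=0$, the velocity solves the fractional Navier--Stokes equations. Their global regularity for $\alpha\ge\frac54$ goes back to Lions \cite{Lions}, and Tao \cite{Tao} weakened the dissipation by a logarithm. For the fractional magnetohydrodynamic equations, the corresponding conditions are $\alpha\ge\frac54$ and $\alpha+\beta\ge\frac52$; see Wu \cite{Wu} for $\beta>0$ and Tran, Yu and Zhai \cite{TYZ} for $\beta=0$. Ben Said and Wu \cite{BW} developed a local theory for fractional micropolar equations in critical Besov spaces, and hyperdissipative micropolar systems with a magnetic field are studied in \cite{DS,JXD}. For \eqref{MP} itself, Wang, Wu and Ye \cite[Theorem 1.1]{WWY} obtained the following result, which we prove here by a simpler argument.

\begin{thm}[Wang, Wu and Ye]\label{main}
Suppose that
\begin{equation}\label{range}
\alpha\ge\frac54,\qquad\beta\ge0,\qquad\alpha+\beta\ge\frac74.
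\end{equation}
Let $s>\frac52$, and let $u_0,w_0\in H^s(\R^3)$ with $\nabla\cdot u_0=0$. Then \eqref{MP} has exactly one global solution such that, for every $T>0$,
\begin{equation}\label{class}
\begin{aligned}
u&\in L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+\alpha}),\\
w&\in L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+\beta}).
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
If the data lie in every $H^s$, then by uniqueness so does the solution, and the equations show that it is smooth in space and time. The paper \cite{WWY} also contains two refinements with logarithmically weaker dissipation, which we do not treat.
\end{rem}

To explain the simplification, we first recall the proof in \cite{WWY}, which is the only one we know for the whole range \eqref{range}. It is written out for $\alpha+\beta=\frac74$. When $\beta>0$, it begins with the energy estimate and a bound for $u$ in $H^{3/4}$. Two intermediate stages follow. The first bounds $(u,w)$ in $H^{5/4}\times H^\rho$, $\rho<1+\beta$, using a commutator estimate in Besov spaces of negative order from \cite{Ye}. The second bounds $w$ in $H^{3/2}$ and in $L^2_tL^\infty_x$. The $H^s$ estimate comes last, and $L^p$ forms of the Kato--Ponce inequality \cite{KP} are used throughout. The endpoint $\beta=0$ is covered by a separate argument based on Littlewood--Paley theory \cite[Section 3]{WWY}.

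We keep the first two bounds, which correspond to \cite[Lemmas 2.1 and 2.2]{WWY}, and go from them directly to the top order. Suppose that $u$ is measured in $H^s$ and $w$ in $H^{s-d}$. The force $\nabla\times w$ can be absorbed by the two dissipations if $d\le\alpha+\beta-1$. On the other hand, consider the part of $u\cdot\nabla w$ in which $u$ has the higher frequency. After the dissipation of $u$ is used, this part leaves the Gronwall coefficient $\|w\|_{H^{5/2-\alpha-d}}^2$, up to a logarithm. The energy estimate makes that coefficient integrable in time if $\frac52-\alpha-d\le\beta$. We therefore want
\[
\frac52-(\alpha+\beta)\le d\le(\alpha+\beta)-1.
\]
Such a $d$ exists precisely when $\alpha+\beta\ge\frac74$, and then $d=\frac34$ is always admissible. With this choice, one differential inequality gives the full regularity of $u$. That of $w$ follows because its equation is linear once $u$ is known. Both intermediate stages disappear, and so does the separate argument for $\beta=0$.

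Coupled norms of different orders already occur in \cite[Lemmas 2.3 and 3.3]{WWY}, in the latter together with a logarithmic Gronwall argument. There the gap is less than $\frac34$, the order of $w$ is restricted, and the estimates prepare for a further coupled $H^s$ estimate. Our contribution is to use the endpoint gap at the top order. The two auxiliary inequalities we need are of a standard kind. One is an elementary relative of the Kato--Ponce estimate, obtained by bounding the symbol of the commutator, as for example in \cite{FMRR}. The other is the logarithmic inequality of Brezis and Gallouet \cite{BG}. The construction of solutions by approximation is also standard \cite{FMRR,MB}.

Section \ref{sec:proof} contains the proof of Theorem \ref{main}, including existence and uniqueness. The two auxiliary inequalities are proved in Appendix \ref{app}.

\section{The proof of Theorem \ref{main}}\label{sec:proof}

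Let $\jb\xi=(1+|\xi|^2)^{1/2}$, and let $J^r$ be the multiplier with symbol $\jb\xi^r$. For $r\in\R$ we write
\[
(f,g)_{H^r}=\int_{\R^3}J^rf\cdot J^rg\,dx,\qquad
\|f\|_{A^r}=\int_{\R^3}\jb\xi^r|\widehat f(\xi)|\,d\xi.
\]
The hypotheses of Theorem \ref{main} are in force throughout. Positive constants $c$ and $C$ depend only on the viscosities and the exponents. A constant $C_T$ may also depend on $T$ and on $\|(u_0,w_0)\|_{H^s}$.

Let $P_N$ be the projection onto the frequencies $|\xi|\le N$. We derive all bounds, with constants independent of $N$, for the truncated system
\begin{equation}\label{MPN}
\left\{\begin{aligned}
&\partial_tu+P_N\PP(u\cdot\nabla u)+(\nu+\kappa)(-\Delta)^\alpha u=2\kappa\nabla\times w,\\
&\partial_tw+P_N(u\cdot\nabla w)+4\kappa w+\gamma(-\Delta)^\beta w=2\kappa\nabla\times u+\mu\nabla\nabla\cdot w,
\end{aligned}\right.
\end{equation}
with data $(P_Nu_0,P_Nw_0)$. This is a locally Lipschitz ordinary differential equation in the Hilbert space of real pairs $(u,w)\in P_NL^2$ with $\nabla\cdot u=0$. Its solution lies in every Sobolev space and exists as long as its $L^2$ norm stays bounded.

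Pairing the equations in $H^r$ with $u$ and $w$, respectively, gives
\begin{align}
\frac d{dt}\|u\|_{H^r}^2+c\|u\|_{H^{r+\alpha}}^2
&\le C\big(\|u\|_{H^r}^2+\|w\|_{H^{r+1-\alpha}}^2\big)+2|(u\cdot\nabla u,u)_{H^r}|,\label{U}\\
\frac d{dt}\|w\|_{H^r}^2+c\|w\|_{H^{r+\beta}}^2
&\le C\big(\|w\|_{H^r}+\|u\|_{H^{r+1}}\big)\|w\|_{H^r}+2|(u\cdot\nabla w,w)_{H^r}|.\label{W}
\end{align}
Indeed, the projections drop out, $(\nabla\nabla\cdot w,w)_{H^r}\le0$, and $|\xi|^{2\rho}\ge2^{-\rho}\jb\xi^{2\rho}-1$ for $\rho\ge0$. In \eqref{U} we have also applied Young's inequality to
\[
|(\nabla\times w,u)_{H^r}|\le\|w\|_{H^{r+1-\alpha}}\|u\|_{H^{r+\alpha}}.
\]
When $\beta=0$, inequality \eqref{W} needs no dissipation, since $c\|w\|_{H^r}^2$ can be added to both sides.

We begin with the energy bound.

\begin{lemma}\label{L1}
The solution of \eqref{MPN} is global, and for every $T>0$,
\[
\sup_{[0,T]}\big(\|u\|_{L^2}^2+\|w\|_{L^2}^2\big)
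+\int_0^T\big(\|u\|_{H^\alpha}^2+\|w\|_{H^\beta}^2\big)\,dt\le C_T.
\]
\end{lemma}

\begin{proof}
Add \eqref{U} and \eqref{W} with $r=0$. The trilinear terms vanish because $\nabla\cdot u=0$. Since $\alpha\ge1$, we have $\|w\|_{H^{1-\alpha}}\le\|w\|_{L^2}$ and
\[
C\|u\|_{H^1}\|w\|_{L^2}\le\frac c2\|u\|_{H^\alpha}^2+C\|w\|_{L^2}^2.
\]
Gronwall's inequality gives the bound, and with it global existence.
\end{proof}

Next, the velocity gains three quarters of a derivative.

\begin{lemma}\label{L2}
For every $T>0$, the solution of \eqref{MPN} satisfies
\[
\sup_{[0,T]}\|u\|_{H^{3/4}}^2+\int_0^T\|u\|_{H^{\alpha+3/4}}^2\,dt\le C_T.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality and the embeddings $H^{3/4}\subset L^4$, $H^{1/4}\subset L^{12/5}$ and $H^{1/2}\subset L^3$,
\[
|(u\cdot\nabla u,u)_{H^{3/4}}|
\le\|u\|_{L^4}\|\nabla u\|_{L^{12/5}}\|J^{3/2}u\|_{L^3}
\le C\|u\|_{H^{3/4}}\|u\|_{H^{5/4}}\|u\|_{H^2}.
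\]
By \eqref{range} we have $\frac54\le\alpha$, $2\le\alpha+\frac34$ and $\frac74-\alpha\le\beta$. Hence \eqref{U} with $r=\frac34$ and Young's inequality yield
\[
\frac d{dt}\|u\|_{H^{3/4}}^2+\frac c2\|u\|_{H^{\alpha+3/4}}^2
\le C\big(1+\|u\|_{H^\alpha}^2\big)\|u\|_{H^{3/4}}^2+C\|w\|_{H^\beta}^2.
\]
The claim follows from Gronwall's inequality and Lemma \ref{L1}.
\end{proof}

For the top-order estimate we use two inequalities, proved in Appendix \ref{app}.

\begin{lemma}\label{tools}
Let $v$ and $f$ be real vector fields that belong to every $H^k(\R^3)$.

{\rm(i)} If $\nabla\cdot v=0$, $r\ge1$ and $a,b\ge0$, then
\begin{equation}\label{comm}
|(v\cdot\nabla f,f)_{H^r}|
\le C\big(\|v\|_{A^{1-a}}\|f\|_{H^{r+a}}+\|f\|_{A^{1-b}}\|v\|_{H^{r+b}}\big)\|f\|_{H^r}.
\end{equation}

{\rm(ii)} If $r\in\R$ and $m>r+\frac32$, then $\|f\|_{A^r}\le C\|f\|_{H^m}$ and
\begin{equation}\label{log}
\|f\|_{A^r}^2\le C\big(1+\|f\|_{H^{r+3/2}}^2\big)\log\big(e+\|f\|_{H^m}^2\big).
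\end{equation}
\end{lemma}

We come to the main step.

\begin{lemma}\label{L3}
For every $T>0$, the solution of \eqref{MPN} satisfies
\[
\sup_{[0,T]}\|u\|_{H^s}^2+\int_0^T\|u\|_{H^{s+\alpha}}^2\,dt\le C_T.
\]
\end{lemma}

\begin{proof}
Put $\sigma=s-\frac34$ and, for a constant $K\ge1$,
\[
X=e+\|u\|_{H^s}^2+K\|w\|_{H^\sigma}^2,\qquad
Y=\|u\|_{H^{s+\alpha}}^2+\|w\|_{H^{\sigma+\beta}}^2.
\]
Add \eqref{U} with $r=s$ to $K$ times \eqref{W} with $r=\sigma$. By \eqref{range}, $s+1-\alpha\le\sigma+\beta$. We may thus fix $K$ so large that half of $Kc\|w\|_{H^{\sigma+\beta}}^2$ absorbs the term $C\|w\|_{H^{s+1-\alpha}}^2$ from \eqref{U}. Since also $\sigma+1\le s+\alpha$, we obtain
\[
X'+cY\le C\Big(X+X^{1/2}Y^{1/2}+|(u\cdot\nabla u,u)_{H^s}|+|(u\cdot\nabla w,w)_{H^\sigma}|\Big).
\]
Apply \eqref{comm}, first with $(r,a,b)=(s,\alpha,\alpha)$ and then with $(r,a,b)=(\sigma,\beta,\alpha+\frac34)$:
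\begin{align*}
|(u\cdot\nabla u,u)_{H^s}|&\le C\|u\|_{A^{1-\alpha}}\|u\|_{H^{s+\alpha}}\|u\|_{H^s},\\
|(u\cdot\nabla w,w)_{H^\sigma}|&\le C\big(\|u\|_{A^{1-\beta}}\|w\|_{H^{\sigma+\beta}}
+\|w\|_{A^{1/4-\alpha}}\|u\|_{H^{s+\alpha}}\big)\|w\|_{H^\sigma}.
\end{align*}
In each of the three products, the two Sobolev norms contribute at most $X^{1/2}Y^{1/2}$. By Young's inequality,
\[
X'+\frac c2Y\le C\big(1+\|u\|_{A^{1-\alpha}}^2+\|u\|_{A^{1-\beta}}^2+\|w\|_{A^{1/4-\alpha}}^2\big)X.
\]
Because $s>\frac52$ and $\sigma>\frac74$, we can use \eqref{log} with $m=s$ for $u$ and with $m=\sigma$ for $w$. This gives
\begin{equation}\label{key}
X'+\frac c2Y\le CGX\log X,
\end{equation}
where
\[
G=1+\|u\|_{H^{5/2-\alpha}}^2+\|u\|_{H^{5/2-\beta}}^2+\|w\|_{H^{7/4-\alpha}}^2.
\]
The conditions \eqref{range} imply
\[
\tfrac52-\alpha\le\alpha,\qquad \tfrac52-\beta\le\alpha+\tfrac34,\qquad \tfrac74-\alpha\le\beta,
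\]
so $\int_0^TG\,dt\le C_T$ by Lemmas \ref{L1} and \ref{L2}. Now \eqref{key} gives $(\log\log X)'\le CG$, and hence $X\le C_T$ on $[0,T]$. Integrating \eqref{key} then gives $\int_0^TY\,dt\le C_T$.
\end{proof}

It remains to bound $w$ in $H^s$ and to remove the truncation.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{comm} with $a=b=0$ and the bound $\|f\|_{A^1}\le C\|f\|_{H^s}$,
\[
|(u\cdot\nabla w,w)_{H^s}|\le C\|u\|_{H^s}\|w\|_{H^s}^2.
\]
Thus \eqref{W} with $r=s$ becomes
\[
\frac d{dt}\|w\|_{H^s}^2+c\|w\|_{H^{s+\beta}}^2
\le C\big(1+\|u\|_{H^s}\big)\|w\|_{H^s}^2+\|u\|_{H^{s+\alpha}}^2.
\]
From now on we denote the solution of \eqref{MPN} by $(u^N,w^N)$. Lemma \ref{L3} and Gronwall's inequality show that
\begin{equation}\label{unif}
\sup_{[0,T]}\|(u^N,w^N)\|_{H^s}^2
+\int_0^T\big(\|u^N\|_{H^{s+\alpha}}^2+\|w^N\|_{H^{s+\beta}}^2\big)\,dt\le C_T.
\end{equation}

Uniqueness and convergence both follow from one difference estimate. Let $(u,w)$ and $(\bar u,\bar w)$ belong to the class \eqref{class} and solve the Leray-projected form of \eqref{MP}, with forces $F=(F_1,F_2)$ and $\bar F=(\bar F_1,\bar F_2)$ in $L^\infty(0,T;L^2)$ added to the right-hand sides. The differences $v=u-\bar u$ and $z=w-\bar w$ satisfy
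\begin{align*}
\partial_tv+(\nu+\kappa)(-\Delta)^\alpha v
&=2\kappa\nabla\times z-\PP(u\cdot\nabla v+v\cdot\nabla\bar u)+F_1-\bar F_1,\\
\partial_tz+\gamma(-\Delta)^\beta z
&=2\kappa\nabla\times v-4\kappa z+\mu\nabla\nabla\cdot z-u\cdot\nabla z-v\cdot\nabla\bar w+F_2-\bar F_2.
\end{align*}
The right-hand sides lie in $L^\infty(0,T;L^2)$. Hence $(v,z)\in L^2(0,T;H^\alpha\times H^\beta)$ has its time derivative in the dual space, and we may pair the equations with $(v,z)$. For $E=\|v\|_{L^2}^2+\|z\|_{L^2}^2$ this gives
\begin{align*}
\tfrac12E'+(\nu+\kappa)\|(-\Delta)^{\alpha/2}v\|_{L^2}^2
&\le4\kappa\|v\|_{H^1}\|z\|_{L^2}+\big(\|\nabla\bar u\|_{L^\infty}+\|\nabla\bar w\|_{L^\infty}\big)E\\
&\quad+\|F-\bar F\|_{L^2}E^{1/2}.
\end{align*}
Since $\alpha\ge1$ and $s>\frac52$, Young's inequality and Sobolev embedding lead to
\begin{equation}\label{diff}
E'\le C\big(1+\|(\bar u,\bar w)\|_{H^s}\big)E+\|F-\bar F\|_{L^2}^2.
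\end{equation}
Taking $F=\bar F=0$ and $E(0)=0$ proves uniqueness.

For existence, observe that $(u^N,w^N)$ solves the forced system with
\[
F^N=(I-P_N)\big(\PP(u^N\cdot\nabla u^N),\,u^N\cdot\nabla w^N\big).
\]
The operator $I-P_N$ has norm at most $N^{-1}$ from $H^1$ to $L^2$. By the Leibniz rule and \eqref{unif}, on $[0,T]$ we therefore have
\[
\|F^N\|_{L^2}\le CN^{-1}\|u^N\|_{W^{1,\infty}}\|(u^N,w^N)\|_{H^2}\le C_TN^{-1}.
\]
The truncated data converge in $L^2$, so \eqref{diff} shows that $(u^N,w^N)$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation with \eqref{unif}, it converges in $C([0,T];H^2)$. The nonlinear terms then converge in $C([0,T];L^2)$, and the linear terms converge in distributions. The limit is thus a global solution of \eqref{MP} with data $(u_0,w_0)$. It inherits \eqref{unif} by weak lower semicontinuity, and so belongs to the class \eqref{class}.
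\end{proof}

\appendix

\section{Two inequalities in Fourier space}\label{app}

\begin{proof}[Proof of Lemma \ref{tools}]
(i) Since $\nabla\cdot v=0$, we have $\int(v\cdot\nabla J^rf)\cdot J^rf\,dx=0$. Therefore
\[
|(v\cdot\nabla f,f)_{H^r}|\le\|Q\|_{L^2}\|f\|_{H^r},\qquad
Q=J^r(v\cdot\nabla f)-v\cdot\nabla J^rf.
\]
With $\zeta=\xi-\eta$,
\[
|\widehat Q(\xi)|\le C\int_{\R^3}\big|\jb{\zeta+\eta}^r-\jb\eta^r\big|\,|\eta|\,
|\widehat v(\zeta)|\,|\widehat f(\eta)|\,d\eta.
\]
As $r\ge1$, the mean value theorem gives
\begin{align*}
\big|\jb{\zeta+\eta}^r-\jb\eta^r\big|\,|\eta|
&\le C\jb\zeta\jb\eta\max\{\jb\zeta,\jb\eta\}^{r-1}\\
&\le C\big(\jb\zeta^{1-a}\jb\eta^{r+a}+\jb\eta^{1-b}\jb\zeta^{r+b}\big).
\end{align*}
For the last step, multiply by $(\jb\eta/\jb\zeta)^a\ge1$ if $\jb\zeta\le\jb\eta$, and by $(\jb\zeta/\jb\eta)^b\ge1$ otherwise. Plancherel's theorem and the convolution inequality $\|g*h\|_{L^2}\le\|g\|_{L^1}\|h\|_{L^2}$ now yield \eqref{comm}.

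(ii) We follow \cite{BG}. Let $\delta=m-r-\frac32>0$ and $R\ge1$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|f\|_{A^r}
&\le\Big(\int_{\jb\xi\le R}\jb\xi^{-3}\,d\xi\Big)^{1/2}\|f\|_{H^{r+3/2}}
+\Big(\int_{\jb\xi>R}\jb\xi^{-3-2\delta}\,d\xi\Big)^{1/2}\|f\|_{H^m}\\
&\le C(\log R)^{1/2}\|f\|_{H^{r+3/2}}+CR^{-\delta}\|f\|_{H^m}.
\end{align*}
The choice $R=1$ gives $\|f\|_{A^r}\le C\|f\|_{H^m}$, and the choice $R^{2\delta}=e+\|f\|_{H^m}^2$ gives \eqref{log}.
\end{proof}

\end{document}
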